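\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\bP}{\mathbb P}
\newcommand{\bA}{\mathbb A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\Sb}{\overline{\Sigma}}
\newcommand{\ep}{\vec e\,'}
\newcommand{\pr}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}
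\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ad}{ad}

\title{Where are splitting loci Gorenstein?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lin determined which splitting loci in the stack of vector bundles on $\bP^1$ are Gorenstein or $\Q$-Gorenstein. We solve the pointwise form of this problem, for principal bundles under any connected reductive group and in any characteristic: we compute the Cartier index of the canonical class at every point of every splitting locus. For vector bundles this gives the non-Gorenstein locus explicitly, and it decides which Brill--Noether splitting loci of a general cover of $\bP^1$ are Gorenstein. The proof rests on a description of the Weil divisors that are Cartier at a given point, which also yields the local class groups.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

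We work over an algebraically closed field $\Bbbk$ of any characteristic. Write a splitting type of rank $r$ as $\vec e=(f_1^{s_1},\dots,f_\ell^{s_\ell})$, where $f_1<\dots<f_\ell$ and the exponents are multiplicities. The \emph{splitting locus} $\Sb_{\vec e}$ is the closure of the point $\cO(\vec e)=\bigoplus\cO(f_i)^{s_i}$ in the stack of vector bundles on $\bP^1$. It has codimension $u(\vec e)=h^1(\mathcal End\,\cO(\vec e))$, and it is normal and Cohen--Macaulay \cite{LLV}. We call it \emph{$N$-Gorenstein} at a point if $N$ times the canonical class is Cartier there. The least such $N$, if one exists, is the \emph{index} at that point.

The main theorem of Lin \cite{Lin} lists the types for which the whole of $\Sb_{\vec e}$ is Gorenstein: the block arithmetic progressions of difference at most $2$, and the shifts of $(0^a,1^b,2^a,3^b,\dots)$. The only other $\Q$-Gorenstein types are the arithmetic progressions of difference at least $3$. Thus most splitting loci fail to be Gorenstein somewhere. A given family of bundles meets only finitely many strata, however, so in applications one needs to know where the failure occurs. This paper answers that question, for vector bundles and for all reductive structure groups.

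As in \cite{Lin}, put $\delta_i=\sum_{j<i}s_j-\sum_{j>i}s_j$. Call $f_i$ \emph{divisorial} if $s_i\ge2$ and neither $f_i-1$ nor $f_i+1$ is an entry of $\vec e$. For a specialization $\ep$ of $\vec e$, record the twists at which cohomology jumps:
\[
\cJ=\{m\in\Z : h^0(\cO(\ep)(-m-1))>h^0(\cO(\vec e)(-m-1))\}.
\]
For vector bundles, the answer is an interpolation condition.

\begin{theorem}\label{thm:GL}
The splitting locus $\Sb_{\vec e}$ is $N$-Gorenstein at $\cO(\ep)$ if and only if there is a function $\phi:\Z\to\frac1N\Z$ such that
\begin{enumerate}
\item $\phi(f_i)=\delta_i$ for $1\le i\le\ell$;
\item $\phi(m-1)-2\phi(m)+\phi(m+1)=0$ for all $m\in\cJ$;
\item $\phi(f_i+1)-\phi(f_i)=s_i$ for all divisorial $f_i\in\cJ$.
\end{enumerate}
\end{theorem}

At sufficiently special points, $\cJ$ contains all integers in $[f_1,f_\ell]$. Then $\phi$ is affine on that interval, and one recovers the linear condition that Lin solves to obtain the list above.

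\begin{example}
Let $\vec e=(0,0,0,2,2)$, so $(\delta_1,\delta_2)=(-2,3)$.
\begin{enumerate}
\item For $\ep=(-1,0,1,1,3)$ we have $\cJ=\{0,2\}$. The values $-5,-2,1,3,5$ at $-1,\dots,3$ show that $\Sb_{\vec e}$ is Gorenstein at this point.
\item For $\ep=(-1,0,0,2,3)$ we have $\cJ=\{0,1,2\}$. No $\phi$ exists, so $\Sb_{\vec e}$ is not $\Q$-Gorenstein at this point.
\end{enumerate}
\end{example}

Only a few specializations need to be examined. Section \ref{sec:test} gives an explicit list of at most $f_\ell-f_1+6(\ell-1)$ of them, independent of $N$, which we call the \emph{test types} of $\vec e$.

\begin{theorem}\label{thm:test}
The locus where $\Sb_{\vec e}$ is not $N$-Gorenstein is the union of the $\Sb_{\ep}$, where $\ep$ runs over the test types that fail the condition of Theorem \ref{thm:GL}.
\end{theorem}

\begin{corollary}\label{cor:BN}
In characteristic zero, let $\pi:Y\to\bP^1$ be a general cover of degree $r$ and genus $g\ge u(\vec e)$. The Brill--Noether splitting locus $W^{\vec e}(Y)=\{L\in\Pic Y:\pi_*L\in\Sb_{\vec e}\}$ is $N$-Gorenstein if and only if $g<u(\ep)$ for every test type $\ep$ that fails the condition of Theorem \ref{thm:GL}.
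\end{corollary}

Theorem \ref{thm:GL} is the case $G=GL_r$ of a uniform statement. Let $G$ be a connected reductive group with maximal torus $T$ and simple roots $\alpha_i$, $i\in\Delta$. We view subsets of $\Delta$ as Dynkin diagrams. A cocharacter $\nu$ of $T$ defines a $T$-bundle of degree $\nu$ on $\bP^1$, hence a $G$-bundle $E_\nu$. For dominant $\lambda$, let $\Sigma_\lambda\subset\Bun_G$ be the stratum of $E_\lambda$ in the stack of $G$-bundles on $\bP^1$, and let $\Sb_\lambda$ be its reduced closure. The points of $\Sb_\lambda$ are the $E_\mu$ with $\mu$ dominant and $\mu\ge\lambda$, meaning that $\mu-\lambda$ is a sum of positive coroots. Put
\[
I_\lambda=\{i\in\Delta:\pr{\alpha_i}{\lambda}=0\},\qquad 2\rho_\lambda=\sum_{\pr\alpha\lambda>0}\alpha,
\]
and let $L_\lambda$ be the Levi subgroup with simple roots $I_\lambda$.

For connected $C\subset\Delta$, let $\theta_C$ be the highest root and $h^\vee_C$ the dual Coxeter number. For a root $\alpha$ of $C$, put $\varepsilon_C(\alpha)=|\theta_C|^2/|\alpha|^2\in\{1,2,3\}$. Let $\iota_C$ be the linear map on the coroot lattice with $\iota_C(\alpha^\vee)=\varepsilon_C(\alpha)\alpha$ for the roots $\alpha$ of $C$, and $\iota_C(\alpha_i^\vee)=0$ for $i\notin C$. Call a connected component $J$ of $I_\lambda$ \emph{divisorial} if $\pr{\alpha_i}{\lambda+\theta_J^\vee}>0$ for all $i\notin I_\lambda$.

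Given dominant $\lambda\le\mu$, write $\mu-\lambda=\sum n_i\alpha_i^\vee$ and $I=\{i:n_i>0\}$. Let $\cD$ be the set of divisorial components of $I_\lambda$ contained in $I$. To a pair $(\chi,b)\in X^*(L_\lambda)\oplus\Z^{\cD}$ we attach a linear system, with one unknown $c_C$ for each connected component $C$ of $I$:
\begin{align}
\pr{\chi}{\alpha_i^\vee}&=c_C\,\pr{\iota_C(\alpha_i^\vee)}{\lambda}&&\text{for } i\in C,\tag{A}\label{A}\\
b_J&=c_C\,\varepsilon_C(\theta_J)&&\text{for } J\in\cD,\ J\subset C,\tag{B}\label{B}\\
\Big\langle\chi+\sum_Cc_C\,\iota_C(\mu-\lambda),\ \alpha_i^\vee\Big\rangle&=0&&\text{for } i\in I_\mu\setminus I.\tag{C}\label{C}
\end{align}
We can now state the main theorem.

\begin{theorem}\label{thm:main}
The splitting locus $\Sb_\lambda$ is $\Q$-Gorenstein at $E_\mu$ if and only if the system \eqref{A}--\eqref{C} with $\chi=2\rho_\lambda$ and $b_J=h_J^\vee$ has a rational solution. The solution is then unique, and the index at $E_\mu$ is the least common denominator of the $c_C$.
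\end{theorem}

In particular, Lin's global classification extends to all types.

\begin{corollary}\label{cor:global}
Suppose that $\Delta$ is connected. Then $\Sb_\lambda$ is $N$-Gorenstein if and only if there is $c\in\frac1N\Z$ such that
\[
\pr{2\rho_\lambda}{\alpha_i^\vee}=c\,\varepsilon_\Delta(\alpha_i)\pr{\alpha_i}{\lambda}\ \text{ for all } i,\qquad h_J^\vee=c\,\varepsilon_\Delta(\theta_J)\ \text{ for all divisorial } J.
\]
For regular $\lambda$, the locus is $\Q$-Gorenstein exactly when $a=\varepsilon_\Delta(\alpha_i)\pr{\alpha_i}\lambda$ is independent of $i$, and its index is then $a/\gcd(a,2)$. Every other $\Q$-Gorenstein splitting locus has index $1$ in types $A,D,E$, at most $2$ in types $B,C,F$, and at most $3$ in type $G_2$.
\end{corollary}

To prove Theorem \ref{thm:main} we work on $X=\bigcup_{\lambda\le\nu\le\mu}\Sigma_\nu$, the smallest open neighborhood of $E_\mu$ in $\Sb_\lambda$. Proposition \ref{prop:Cl} identifies $\Cl(X)$ with $X^*(L_\lambda)\oplus\Z^\cD$. Proposition \ref{prop:K} shows that the canonical class is $(2\rho_\lambda,(h_J^\vee))$ up to a Cartier class. The main work is to decide which classes are Cartier. Let $(S,0)$ be the transverse slice to $\Sigma_\mu$ in $\Sb_\lambda$ (Section \ref{sec:slice}).

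\begin{theorem}\label{thm:Cartier}
The system \eqref{A}--\eqref{C} has at most one rational solution. The class $(\chi,b)\in\Cl(X)$ is Cartier at $E_\mu$ if and only if the system has an integer solution. If $[G,G]$ is simply connected, then $\Cl(\cO_{S,0})$ is the quotient of $X^*(L_\lambda)\oplus\Z^\cD$ by the subgroup of such pairs.
\end{theorem}

The equations are necessary because the $T$-weights of a line bundle at $E_\nu$ and $E_{\nu+\alpha^\vee}$ constrain each other, as one sees from a rank two bundle on $\bP^1\times\bP^1$. For sufficiency, we construct a line bundle on the stack of bundles for a Levi subgroup and descend it along a proper birational map to $S$.

\begin{remark}
\begin{enumerate}
\item For $GL_r$, the global class group and the canonical class are computed in \cite{Lin}, as are the class groups of the slices at $((-M)^{r-1},D)$ for $M\gg0$. The plan of comparing the canonical class with the class group of a graded slice is taken from that paper.
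\item Splitting loci are smoothly equivalent to Schubert varieties of finite codimension in affine flag varieties. In characteristic zero, Kashiwara described the dualizing sheaves of these in terms of boundary divisors; see \cite{Kumar}. That description does not by itself say at which points they are invertible.
\item For Schubert varieties of finite type $A$, Woo and Yong \cite{WY} solved the global problem and conjectured that the non-Gorenstein locus is a union of components of the singular locus. A recent preprint of Dou \cite{Dou} proves this, and gives counterexamples in type $D$. Example \ref{ex:WY} shows that the analogous statement fails for splitting loci of vector bundles.
\item Some slices are classical. Take $G=Sp_{2n}$, $\mu=(1^n)$ and $\lambda=(1^{n-p},0^p)$ with $0<p<n$. Then $S$ consists of the symmetric $n\times n$ matrices of rank at most $p$. The system of Theorem \ref{thm:main} reduces to $2c=n+p+1$, which is Goto's criterion \cite{Goto}.
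\item Our use of weights is in the spirit of \cite{GKM}, and the birational map is a collapsing in the sense of Kempf \cite{Kempf}.
\end{enumerate}
\end{remark}

\section{Preliminaries}

Let $W$ be the Weyl group and $\Phi^+$ the set of positive roots. If $M\supset T$ is a connected reductive subgroup, a superscript $M$ indicates the corresponding object for $M$-bundles.

We use the following facts from \cite{Ram}, together with the closure order recalled above. Every $G$-bundle on $\bP^1$ is some $E_\nu$, with $\nu$ unique up to $W$. For dominant $\nu$, the group $\Aut(E_\nu)$ is an extension of $L_\nu$ by a smooth connected unipotent group. It preserves the reduction of $E_\nu$ to the standard parabolic subgroup with Levi factor $L_\nu$. The stratum $\Sigma_\nu=B\Aut(E_\nu)$ has codimension
\[
u(\nu)=h^1(\ad E_\nu)=\sum_{\alpha\in\Phi^+}\max(\pr\alpha\nu-1,0).
\]
In particular, $\Pic(\Sigma_\nu)=X^*(L_\nu)=\{\chi\in X^*(T):\pr\chi{\alpha_i^\vee}=0\text{ for } i\in I_\nu\}$.

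\subsection{Normality and the Cohen--Macaulay property}

The next statement is in \cite{LLV} for $GL_r$, and it follows from \cite{KS,Kumar} in characteristic zero; see also \cite{Kato}. To avoid a hypothesis on $\Bbbk$ we include a proof, modeled on Knutson's induction for Schubert patches \cite{Knutson}.

\begin{proposition}\label{prop:CM}
Every $\Sb_\lambda$ is normal and Cohen--Macaulay.
\end{proposition}

\begin{proof}
Let $\cB'$ be the stack of $G$-bundles with Borel reductions at $0$ and $\infty$. It is the quotient of the affine flag variety $G(\!(t)\!)/\mathbf I$ by the opposite Iwahori subgroup $\mathbf I^-\subset G[t^{-1}]$. We recall the Birkhoff stratification (see \cite{Faltings} and \cite[Section 1]{Kato}; one passes from simply connected groups to general $G$ by translating by elements of length zero). The strata of $\cB'$ are indexed by the extended affine Weyl group. The stratum of $v$ has codimension $l(v)$, and its closure $\mathcal X^v$ is the union of the strata of all $v'\ge v$ in the Bruhat order. The preimage of $\Sb_\lambda$ under the smooth surjection $\cB'\to\Bun_G$ is one of the $\mathcal X^v$.

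The Schubert cell $O_w\cong\bA^{l(w)}$ maps smoothly to $\cB'$, since $\operatorname{Lie}\mathbf I+\operatorname{Lie}\mathbf I^-=\mathfrak g(\!(t)\!)$. It meets exactly the strata $v\le w$. So the scheme-theoretic preimage $R_{v,w}\subset O_w$ of $\mathcal X^v$ is reduced of pure codimension $l(v)$. It suffices to show that $R_{v,w}$ is normal and Cohen--Macaulay for $v\le w$. We use induction on $l(w)$, the case $l(w)=0$ being trivial.

Choose a simple reflection $s$ with $ws<w$, and let $\mathbf P_s$ be its parahoric subgroup. The lines $x\mathbf P_s/\mathbf I$ through the points of $O_{ws}$ identify $O_w\cup O_{ws}$ with $O_{ws}\times\bP^1$, where $O_{ws}$ is the section at $\infty$. This variety maps smoothly to $\cB'$ because both pieces do. Let $\overline R$ be the preimage of $\mathcal X^v$ in it. Then $\overline R$ is reduced and contains $R_{v,w}$ as an open subscheme. If $vs>v$, then $\overline R$ is a union of lines, so $\overline R=R_{v,ws}\times\bP^1$ and we are done.

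Suppose that $vs<v$. Put $Y=R_{vs,ws}$ and $D=R_{v,ws}$, a possibly empty divisor in $Y$. Then $\overline R$ is a divisor in $Y\times\bP^1$, and it meets $Y\times\infty$ scheme-theoretically in $D$. Its fibers over the dense stratum of $Y$ are single reduced points. Indeed, translation by $\mathbf I^-$ reduces this to the line joining $vs$ and $v$. Apart from the point $vs$, that line lies in $O_v$, and $R_{v,v}$ is a reduced point. Therefore the ideal sheaves satisfy
\[
\cI_{\overline R}\cong\cI_D\boxtimes\cO(-1),
\]
first over the smooth locus of $Y$, and then everywhere by reflexivity. As $Y$ and $D$ are Cohen--Macaulay, $\cI_D$ is maximal Cohen--Macaulay. Hence so is $\cI_{\overline R}$, and $\overline R$ is Cohen--Macaulay.

It remains to check regularity along the strata $v'\le w$ with $l(v')=l(v)+1$. There $R_{v,w}$ is smoothly equivalent to $R_{v,v'}$, so by induction we may assume $v'=w$. Then $Y$ is a smooth curve and $D$ is empty. So $\overline R$ is the graph of a function on $Y$, and is smooth.
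\end{proof}

For an open substack $Y$ of $\Sb_\lambda$, let $\Cl(Y)$ be the group of reflexive sheaves of rank one. It contains $\Pic(Y)$. It equals the Picard group of the union of the strata of codimension at most one, which is smooth. Being Cartier or $N$-Gorenstein at a point is an open condition that can be checked on any smooth chart. By Proposition \ref{prop:CM}, $1$-Gorenstein means Gorenstein.

\subsection{Slices and their symmetries}\label{sec:slice}

Let $\mu$ be dominant, and let $U_\mu^-$ be generated by the root subgroups $U_{-\alpha}$ with $\pr\alpha\mu>0$. Define
\[
V_\mu=\{x\in U_\mu^-(\Bbbk[t]) : x(0)=1,\text{ and } t^\mu xt^{-\mu}\text{ is regular with value $1$ at } t=\infty\}.
\]
The coordinate of $x$ in $U_{-\alpha}$ is an arbitrary linear combination of the $t^j$ with $0<j<\pr\alpha\mu$. So $V_\mu$ is an affine space, whose origin we denote by $0$. The transition functions $xt^{-\mu}$ define a family of $G$-bundles over $V_\mu$, trivialized on the two standard charts of $\bP^1$. The family is equivariant for the conjugation action of $L_\mu$.

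The Kodaira--Spencer map at $0$ is an isomorphism onto
\[
H^1(\ad E_\mu)=\mathfrak g[t^{\pm1}]\big/\big(\mathfrak g[t^{-1}]+\operatorname{Ad}(t^{-\mu})\mathfrak g[t]\big).
\]
The cocharacter $-\mu$ contracts $V_\mu$ to $0$. Hence $V_\mu\to\Bun_G$ is smooth, with image $\bigcup_{\nu\le\mu}\Sigma_\nu$. The \emph{slice} $S=S_{\lambda,\mu}$ is the preimage of $\Sb_\lambda$. It is normal and connected, hence integral, and it has dimension $u(\mu)-u(\lambda)$.

\subsection{The dominance order}

For connected $A\subset\Delta$, the sum $\gamma_A=\sum_{i\in A}\alpha_i^\vee$ is a short coroot of $A$. (If $A$ is simply laced, all of its coroots count as short.) The unique short coroot that is dominant for $A$ is $\theta_A^\vee$. Arguments like the following appear in \cite{Stembridge}.

\begin{lemma}\label{lem:order}
Let $\lambda\le\mu$ be dominant, and let $I$ be the support of $\mu-\lambda$.
\begin{enumerate}
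\item A component of $I_\lambda$ that meets $I$, or is adjacent to $I$, is contained in $I$.
\item If $J\subset I$ is a component of $I_\lambda$, then $\lambda+\theta_J^\vee\le\mu$.
\item Let $C$ be a component of $I$, and let $\gamma\le\mu-\lambda$ be a positive short coroot of $C$. Then $\lambda+\gamma$ is $W$-conjugate to a dominant $\lambda+\gamma'\le\mu$, where $\gamma'\ge\gamma$ is a short coroot of $C$.
\item If $M$ is the standard Levi subgroup with simple roots $I\cup I_\lambda$, then
\[
u(\mu)-u(\lambda)=u^M(\mu)-u^M(\lambda)+\#\{\alpha\in\Phi^+\text{ not a root of } M:\pr\alpha\mu=0\}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
If $i\in I_\lambda\setminus I$, then $0\le\pr{\alpha_i}\mu=\sum_{j\in I}n_j\pr{\alpha_i}{\alpha_j^\vee}$. So $i$ has no neighbor in $I$, which gives (1).

Let $A\subset I$ be connected, and let $\gamma\le\mu-\lambda$ be a positive short coroot of $A$. Suppose that $\pr{\alpha_i}{\lambda+\gamma}<0$ for some $i\in A$. Since $\gamma$ is short, $\pr{\alpha_i}\gamma=-1$ and $\pr{\alpha_i}\lambda=0$. Since $\pr{\alpha_i}{\mu-\lambda-\gamma}>0$, we have $\gamma+\alpha_i^\vee\le\mu-\lambda$. The reflection in $\alpha_i$ fixes $\lambda$ and replaces $\gamma$ by $\gamma+\alpha_i^\vee$. Repeating this, we reach $\gamma'\le\mu-\lambda$ with $\lambda+\gamma'$ dominant for $A$. Taking $A=J$ and $\gamma=\gamma_J$ gives (2). For (3) take $A=C$. The pairing $\pr{\alpha_i}{\lambda+\gamma'}$ equals $\pr{\alpha_i}\lambda$ for $i\in I\setminus C$, and is at least $\pr{\alpha_i}\mu$ for $i\notin I$. So $\lambda+\gamma'$ is dominant.

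For (4), use the formula for $u$. The positive roots outside $M$ are positive on $\lambda$, and their sum is orthogonal to $\mu-\lambda$.
\end{proof}

\subsection{Weights of line bundles}

Let $\cL$ be a line bundle on an open substack $Y$ of a splitting locus. For every cocharacter $\nu$ with $E_\nu\in Y$, dominant or not, the torus $T\subset\Aut(E_\nu)$ acts on the fiber of $\cL$ by a character $\chi_\nu$. We call it the \emph{weight} of $\cL$ at $\nu$. We have $\chi_{w\nu}=w\chi_\nu$ for $w\in W$, and $\chi_\nu\in X^*(L_\nu)$ for dominant $\nu$.

\begin{lemma}\label{lem:edge}
Let $\alpha$ be a root and $\nu'=\nu+\alpha^\vee$. If $E_\nu$ and $E_{\nu'}$ lie in $Y$, there is an integer $b$ with
\[
\chi_{\nu'}-\chi_\nu=b\,\alpha,\qquad\pr{\chi_\nu}{\alpha^\vee}=b\,\pr\alpha\nu .
\]
\end{lemma}

\begin{proof}
The statement is unchanged when $(\nu,\alpha)$ is replaced by $(\nu',-\alpha)$. So we may assume $n=\pr\alpha\nu\ge-1$. On $\bP^1\times\bP^1$, both $\cO$ and $\cO(-n-1,n+1)$ surject onto the structure sheaf of the diagonal. The kernel $F$ of the sum of these two maps fits in exact sequences
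\begin{gather*}
0\to\cO(-n-2,n)\to F\to\cO\to0,\\
0\to\cO(-1,-1)\to F\to\cO(-n-1,n+1)\to0.
\end{gather*}
Let $H$ be generated by $T$ and $U_{\pm\alpha}$. Its scheme-theoretic center is $\ker\alpha$, with quotient $PGL_2$.

Take the $T$-bundle of bidegree $(\nu',-\nu)$. Its line bundle for the character $-\alpha$ is $\cO(-n-2,n)$. So the first extension class defines a $TU_{-\alpha}$-bundle, and hence an $H$-bundle $\mathcal F$ whose associated $PGL_2$-bundle is $\bP F$. The second sequence gives a reduction of $\mathcal F$ to $TU_\alpha$. The $T$-bundle of this reduction has bidegree $(\nu,-\nu')$, as one checks by pairing with $\alpha$ and with the characters of $H$.

Regard $\mathcal F$ as a family over the second factor. Every member is $E_\nu$, because $H^1(\cO(n))=0$. Scaling either extension class to zero gives a map $\bP^1\times\bA^1\to Y$ that degenerates $\mathcal F$ to one of the two $T$-bundles.

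The diagonalizable group $\ker\alpha$ acts on all these $H$-bundles, and its character on the pullback of $\cL$ is constant. So $\chi_{\nu'}-\chi_\nu$ is trivial on $\ker\alpha$, and therefore equals $b\alpha$ for some $b\in\Z$. The degree of the pullback of $\cL$ to $\bP^1$ is also constant in both degenerations. Computing it on the two $T$-bundles gives $\pr{\chi_{\nu'}}\nu=\pr{\chi_\nu}{\nu'}$. This is the second equation.
\end{proof}

Fix a connected $C\subset\Delta$ and a coroot $\gamma$ of $C$. If $E_\nu,E_{\nu+\gamma}\in Y$, the lemma gives a rational number $c(\nu,\gamma)$ with
\begin{equation}\label{eq:level}
\chi_{\nu+\gamma}-\chi_\nu=c(\nu,\gamma)\,\iota_C(\gamma),\qquad\pr{\chi_\nu}\gamma=c(\nu,\gamma)\,\pr{\iota_C(\gamma)}\nu .
\end{equation}
It is an integer if $\gamma$ is short in $C$.

\begin{lemma}\label{lem:triangle}
If $\gamma$, $\gamma'$ and $\gamma'-\gamma$ are coroots of $C$, and $E_\nu,E_{\nu+\gamma},E_{\nu+\gamma'}\in Y$, then $c(\nu,\gamma)=c(\nu,\gamma')$.
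\end{lemma}

\begin{proof}
By \eqref{eq:level}, $c(\nu,\gamma')\gamma'-c(\nu,\gamma)\gamma$ is a multiple of $\gamma'-\gamma$. The coroots $\gamma,\gamma'$ are linearly independent.
\end{proof}

\section{Divisor class calculations}

\subsection{The class group of a splitting locus}

\begin{proposition}\label{prop:Cl}
The strata of codimension one in $\Sb_\lambda$ are the $\Sigma_{\lambda+\theta_J^\vee}$ with $J$ divisorial. The slice at such a stratum is a line of $T$-weight $-\theta_J$. If $Y\subset\Sb_\lambda$ is open and nonempty, and $\cD(Y)$ indexes its strata of codimension one, there is an isomorphism
\[
\Cl(Y)\xrightarrow{\ \sim\ }X^*(L_\lambda)\oplus\Z^{\cD(Y)},\qquad\cL\mapsto(\chi_\lambda,(b_J)),
\]
where $\chi_{\lambda+\theta_J^\vee}=\chi_\lambda+b_J\theta_J$.
\end{proposition}

\begin{proof}
Let $\Sigma_\nu$ have codimension one, so that no dominant cocharacter lies strictly between $\lambda$ and $\nu$. Let $J$ be a component of the support of $\nu-\lambda$. Lemma \ref{lem:order}(3), applied to $\gamma_J$, shows that $\nu=\lambda+\beta^\vee$, where $\beta^\vee$ is a short coroot of $J$ with support $J$.

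Let $H$ be generated by $T$ and $U_{\pm\beta}$. The curve $S_{\lambda,\nu}$ contains $S^H_{\lambda,\nu}$, which has dimension $2$ if $\pr\beta\lambda>0$. Hence $\pr\beta\lambda=0$, and $S_{\lambda,\nu}=V_\nu^H$ is a line of weight $-\beta$. It follows that $J\subset I_\lambda$, and $J$ is a component of $I_\lambda$ by Lemma \ref{lem:order}(1). Since $\nu$ is dominant, $\beta=\theta_J$.

Now let $J$ be any component of $I_\lambda$ for which $\nu=\lambda+\theta_J^\vee$ is dominant. Then $u^{L_\lambda}(\nu)=1$ and $u^{L_\lambda}(\lambda)=0$. By Lemma \ref{lem:order}(4), $\Sigma_\nu$ has codimension one exactly when $I_\nu\subset I_\lambda$, that is, when $J$ is divisorial.

The integers $b_J$ exist by Lemma \ref{lem:edge}. Excision gives an exact sequence
\[
\Z^{\cD(Y)}\to\Cl(Y)\to X^*(L_\lambda)\to0.
\]
The line bundle of the divisor indexed by $J$ is trivial off that divisor, and restricts to the normal bundle along it. So it has $\chi_\lambda=0$, $b_J=-1$, and $b_{J'}=0$ for $J'\ne J$. The isomorphism follows.
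\end{proof}

By Lemma \ref{lem:order}(2), $\cD(X)$ is the set $\cD$ of the introduction.

We also need line bundles on a whole component of $\Bun_G$. These are known \cite{BH}, and the form we need follows quickly from the above.

\begin{proposition}\label{prop:Bun}
Let $\nu_0$ be a cocharacter and $\chi$ a character of $T$. For each component $C$ of $\Delta$, let $c_C$ be an integer with $\pr\chi\gamma=c_C\pr{\iota_C(\gamma)}{\nu_0}$ for all coroots $\gamma$ of $C$. Then the component of $\Bun_G$ containing $E_{\nu_0}$ carries a line bundle with weights
\[
\chi_\nu=\chi+\sum_Cc_C\,\iota_C(\nu-\nu_0).
\]
\end{proposition}

\begin{proof}
First take any line bundle on this component. We claim that $c(\nu,\gamma)$ depends only on the component $C$ of $\Delta$ to which $\gamma$ belongs. We have $c(\nu,\gamma)=c(\nu,-\gamma)$. This follows from the second equation of \eqref{eq:level} if $\pr{\iota_C(\gamma)}\nu\neq0$, and from reflecting the first equation otherwise. Lemma \ref{lem:triangle} links each nonsimple positive coroot to a smaller one, and it links adjacent simple coroots through their sum. So $c(\nu,\gamma)$ depends only on $\nu$ and $C$; call it $c'_C(\nu)$.

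Since $c(\nu+\gamma,-\gamma)=c(\nu,\gamma)$, the function $c'_C$ is invariant under translation by coroots of $C$. It is also invariant under a coroot $\gamma'$ of another component, as one sees by computing $\chi_{\nu+\gamma+\gamma'}-\chi_\nu$ in two ways. This proves the claim. The weights are thus an affine function of $\nu$ with linear part $\sum c'_C\iota_C$.

The forms $\pr{\iota_C(\gamma)}{\gamma'}$ are symmetric. So the hypothesis and the conclusion are preserved if we replace $\nu_0$ by another $\nu$ in the component and $\chi$ by the prescribed $\chi_\nu$. We may therefore assume that $\Sigma_{\nu_0}$ is the dense stratum. The hypothesis gives $\chi\in X^*(L_{\nu_0})$.

Take the class $(\chi,b)$ with $b_J=c_C$ for each divisorial $J\subset C$. It is a line bundle because $\Bun_G$ is smooth. If $C\subset I_{\nu_0}$, then $C$ is divisorial and $c'_C=b_C=c_C$. Otherwise $c'_C=c_C$ by the second equation of \eqref{eq:level}.
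\end{proof}

\subsection{Proof of Theorem \ref{thm:Cartier}}

Let $M$ be the standard Levi subgroup with simple roots $I\cup I_\lambda$, and let $P$ be the standard parabolic subgroup with Levi factor $M$. By Lemma \ref{lem:order}(1), the components of the diagram of $M$ are the components of $I$ together with some components of $I_\lambda$. If $\lambda\le\nu\le\mu$, then $\pr{\alpha_i}\nu\ge\pr{\alpha_i}\mu\ge0$ for $i\notin I$. So such a $\nu$ is dominant for $M$ if and only if it is dominant for $G$. Extension of structure group therefore gives a map $X^M\to X$ that is bijective on points. Note that $\cD\subset\cD^M$.

Suppose that $\chi\in X^*(L_\lambda)$ and integers $c_C$ satisfy \eqref{A}. Apply Proposition \ref{prop:Bun} to $M$, with coefficient $0$ on the components outside $I$. We obtain a line bundle $\cL^M$ on a component of $\Bun_M$ with weights $\chi+\sum c_C\iota_C(\nu-\lambda)$. Its weight at $\mu$ is
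\[
\eta=\chi+\sum_Cc_C\,\iota_C(\mu-\lambda).
\]
This is a character of $L_\mu\cap M$. Hence \eqref{C} says exactly that $\eta\in X^*(L_\mu)$.

\begin{lemma}\label{lem:nec}
If $(\chi,b)$ is Cartier at $E_\mu$, then \eqref{A}--\eqref{C} has an integer solution.
\end{lemma}

\begin{proof}
The class is a line bundle $\cL$ on $X$. Fix a component $C$ of $I$. Call a connected $A\subset C$ \emph{admissible} if $E_{\lambda+\gamma_A}\in X$, and in that case put $c(A)=c(\lambda,\gamma_A)$. Call $A$ \emph{short} if it contains a node whose coroot is short in $C$. Then $\gamma_A$ is short in $C$, so $A$ is admissible by Lemma \ref{lem:order}(3). In particular $c_C:=c(C)$ is defined, and it is an integer.

We claim that $c(A)=c_C$ for every admissible $A$. If $A$ is short, enlarge it to $C$ by adding one adjacent node at a time, and apply Lemma \ref{lem:triangle} at each step. If $A$ is not short, then $C$ is not simply laced. So $C$ is a path, and its short nodes lie in one component $A'$ of $C\setminus A$. The set $A\cup A'$ is short, and $\gamma_{A\cup A'}-\gamma_A=\gamma_{A'}$ is a coroot. Lemma \ref{lem:triangle} applies again, proving the claim.

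The $\gamma_A$ with $A$ short span the coroot lattice of $C$. So the second equation of \eqref{eq:level} gives \eqref{A}.

Let $J\in\cD^M$ be contained in $C$. The Weyl group of $J$ fixes $\lambda$ and $\chi$, and one of its elements takes $\gamma_J$ to $\theta_J^\vee$. Since $E_{\lambda+\theta_J^\vee}$ comes from a point of $X^M$, the set $J$ is admissible. The claim now gives
\[
\chi_{\lambda+\theta_J^\vee}-\chi=c_C\,\iota_C(\theta_J^\vee).
\]
For $J\in\cD$ this is \eqref{B}. As it holds for all $J\in\cD^M$, Proposition \ref{prop:Cl} for $M$ shows that $\cL$ and $\cL^M$ become isomorphic on $X^M$. Hence $\eta$ is the weight of $\cL$ at $\mu$. It therefore lies in $X^*(L_\mu)$, which is \eqref{C}.
\end{proof}

For the converse, we recover $S$ from the slice $S^M\subset V_\mu^M$. Let $Q=L_\mu\cap P$, a parabolic subgroup of $L_\mu$. Since $U^-_\mu\cap P=U^-_\mu\cap M$, the subspace $V_\mu^M\subset V_\mu$ is stable under $Q$. Projecting from $P$ to $M$ shows that $Q$ acts on it through $L_\mu\cap M$. So $S^M\subset S$ is $Q$-stable.

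\begin{lemma}\label{lem:collapse}
The action map $\tau:L_\mu\times^QS^M\to S$ is proper and birational.
\end{lemma}

\begin{proof}
The source is a closed subvariety of $L_\mu/Q\times S$, so $\tau$ is proper. Source and target are integral, and they have the same dimension by Lemma \ref{lem:order}(4).

Let $S'\subset S$ be the preimage of $\Sigma_\lambda$. Since $L_\lambda\subset M$, the group $\Aut(E_\lambda)$ preserves the natural $P$-reduction of $E_\lambda$. So the family over $S'$ has a canonical $P$-reduction. Evaluating it at $t=0$, where the family is trivialized, gives an $L_\mu$-equivariant morphism $\psi:S'\to G/P$. At a point of $S'\cap S^M$ the given $M$-bundle is isomorphic to $E_\lambda$, and it induces the canonical reduction. Thus $\psi$ sends $S'\cap S^M$ to the base point. Under the closed immersion $L_\mu/Q\subset G/P$, the variety $\tau^{-1}(S')$ therefore lies in the graph of $\psi$. So $\tau$ is a closed immersion over $S'$, and by dimension it is an isomorphism there.
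\end{proof}

\begin{lemma}\label{lem:suff}
If \eqref{A}--\eqref{C} has an integer solution, then $(\chi,b)$ is Cartier at $E_\mu$.
\end{lemma}

\begin{proof}
Let $Z\subset X$ be the union of the strata of codimension at most one, and let $\cL$ be the line bundle on $Z$ of class $(\chi,b)$. Let $S^\circ\subset S$ be the preimage of $Z$. Its complement has codimension at least two, so it suffices to show that the pullback of $\cL$ to $S^\circ$ is trivial. This pullback is $L_\mu$-equivariant. By \eqref{C} we may twist its linearization by $-\eta$. Call the result $\cL'$.

By \eqref{B} and Proposition \ref{prop:Cl} for $M$, the bundles $\cL$ and $\cL^M$ agree on the preimage of $Z$ in $X^M$. The pullback of $\cL^M$ to the affine space $V_\mu^M$ is trivial, with $T$ acting by $\eta$. Hence $\cL'$ has a nowhere vanishing $T$-invariant section on $S^\circ\cap S^M$.

By Rosenlicht's theorem on units, a nowhere vanishing section of a linearized line bundle on an irreducible variety is an eigenvector for the connected group acting. A character of $Q$ that is trivial on $T$ is trivial, so our section is $Q$-invariant. It therefore trivializes $\tau^*\cL'$ on $\tau^{-1}(S^\circ)=L_\mu\times^Q(S^\circ\cap S^M)$. By Lemma \ref{lem:collapse} and normality, $\tau_*\cO=\cO$. Thus $\cL'=\tau_*\tau^*\cL'$ is trivial.
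\end{proof}

\begin{lemma}\label{lem:unique}
The system \eqref{A}--\eqref{C} has at most one rational solution.
\end{lemma}

\begin{proof}
If $C\not\subset I_\lambda$, then \eqref{A} determines $c_C$. Otherwise $C$ is a component of $I_\lambda$. If it is divisorial, \eqref{B} determines $c_C$. If it is not, some $i\notin I_\lambda$ has $\pr{\alpha_i}{\lambda+\theta_C^\vee}\le0$. This node is adjacent to $C$, so $i\notin I$. By Lemma \ref{lem:order}(2),
\[
0\le\pr{\alpha_i}\mu\le\pr{\alpha_i}{\lambda+\theta_C^\vee}\le0 .
\]
Hence $i\in I_\mu$, and $i$ is adjacent to no other component of $I$. Equation \eqref{C} at $i$ then determines $c_C$.
\end{proof}

The kernel of $\Cl(X)\to\Cl(\cO_{S,0})$ consists of the classes that are Cartier at $E_\mu$. So the next lemma completes the proof of Theorem \ref{thm:Cartier}.

\begin{lemma}
If $[G,G]$ is simply connected, then $\Cl(X)\to\Cl(S)$ is surjective.
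\end{lemma}

\begin{proof}
Let $S'\subset S$ be the preimage of $\Sigma_\lambda$. The prime divisors of $S$ outside $S'$ are slices $S_{\nu,\mu}$, and these are pulled back from $X$. So it suffices to show that $\Pic(\Sigma_\lambda)\to\Pic(S')$ is surjective.

Put $z=t^{-1}$ and $G_n=G(\Bbbk[z]/z^n)$, with $n\gg0$. Let $\cB_n\to\Bun_G$ be the $G_n$-torsor of trivializations modulo $z^n$. The stack $\cB_n$ is smooth of dimension $(n-1)\dim G$. Let $\Gamma_1$ be the kernel of $G[\![z]\!]\to G$, and put $\Gamma=t^{-\mu}\Gamma_1t^\mu$. Then $\Gamma$ contains $V_\mu$ and the kernel of $G[\![z]\!]\to G_n$. Let $K$ be the image of $\Gamma\cap G[\![z]\!]$ in $G_n$. In root coordinates, the torus part of an element of $K$ is trivial modulo $z$, and its $U_\alpha$-part is divisible by $z^{\max(0,1+\pr\alpha\mu)}$. So $K$ is an affine space of dimension $n\dim G-h^0(\ad E_\mu)$.

Changing the trivialization at $\infty$ by elements of $K$ defines a map $K\times V_\mu\to\cB_n$. By Riemann--Roch, source and target have the same dimension. We claim that the map is a monomorphism. Over any $\Bbbk$-algebra, an isomorphism between the images of $(g,x)$ and $(g',x')$ is a pair $p\in G[z]$, $q\in G[t]$ with
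\[
p\,x\,t^{-\mu}=x'\,t^{-\mu}q,\qquad g'p\equiv g\pmod{z^n}.
\]
Then $p\in\Gamma$, so $q=t^\mu x'^{-1}pxt^{-\mu}$ lies in $\Gamma_1\cap G[t]=\{1\}$. Now $p=x'x^{-1}$ is regular on $\bP^1$ and equals $1$ at $t=0$, so $p=1$. This proves the claim. A monomorphism between smooth stacks of equal dimension is an open immersion.

It follows that $K\times S'$ is open in the preimage $G_n/\Aut(E_\lambda)$ of $\Sigma_\lambda$. Since $\Pic(G_n)=\Pic(G)=0$, every line bundle on this homogeneous space comes from a character of $\Aut(E_\lambda)$. Hence $\Pic(\Sigma_\lambda)$ surjects onto $\Pic(K\times S')=\Pic(S')$.
\end{proof}

\subsection{The canonical class}

\begin{proposition}\label{prop:K}
Let $U\to\Bun_G$ be a smooth map from a scheme. The canonical class of $U\times_{\Bun_G}\Sb_\lambda$ differs from the pullback of $(2\rho_\lambda,(h_J^\vee))$ by a Cartier class.
\end{proposition}

\begin{proof}
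Let $\mathcal N$ be the normal bundle in $\Bun_G$ of the smooth locus of $\Sb_\lambda$. By adjunction, the canonical class is $[\omega_U]+[\det\mathcal N]$.

Put $\kappa(\nu)=\sum_{\alpha\in\Phi^+}\pr\alpha\nu\alpha$. For connected $C\subset\Delta$ and a coroot $\gamma$ of $C$, the usual formula for the Killing form says that
\begin{equation}\label{eq:Killing}
\sum_{\alpha>0\text{ a root of } C}\pr\alpha\gamma\,\alpha=h_C^\vee\,\iota_C(\gamma).
\end{equation}
Also $\pr{\kappa(\nu)}\gamma=\pr{\kappa(\gamma)}\nu$. So Proposition \ref{prop:Bun} gives a line bundle $\mathcal P$ with weights $\kappa(\nu)$ on the component of $\Bun_G$ containing $\Sb_\lambda$.

For dominant $\nu$, the weight of $\det H^1(\ad E_\nu)$ is $2\rho_\nu-\kappa(\nu)$. Thus $\det\mathcal N\otimes\mathcal P$ has weight $2\rho_\lambda$ at $\lambda$. Let $\nu=\lambda+\theta_J^\vee$ with $J$ divisorial. By Proposition \ref{prop:Cl}, the fiber of $\mathcal N$ at $E_\nu$ is the quotient of $H^1(\ad E_\nu)$ by a line of weight $-\theta_J$. So $\det\mathcal N\otimes\mathcal P$ has weight $2\rho_\nu+\theta_J$ at $\nu$.

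The roots positive on $\nu$ are those positive on $\lambda$, together with the roots of $J$ positive on $\theta_J^\vee$. Among the latter, $\theta_J$ takes the value $2$ on $\theta_J^\vee$ and the others take the value $1$. By \eqref{eq:Killing}, $2\rho_\nu+\theta_J-2\rho_\lambda=h_J^\vee\theta_J$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main} and Corollary \ref{cor:global}}

By Proposition \ref{prop:K}, $\Sb_\lambda$ is $N$-Gorenstein at $E_\mu$ if and only if $N\cdot(2\rho_\lambda,(h_J^\vee))$ is Cartier there. By Theorem \ref{thm:Cartier}, this happens if and only if the system for $(2\rho_\lambda,(h_J^\vee))$ has a solution in $\frac1N\Z$. Together with Lemma \ref{lem:unique}, this proves Theorem \ref{thm:main}.

Adding the sum of the positive coroots to $\mu$ shows that every point of $\Sb_\lambda$ specializes to one with $I=\Delta$. At such a point \eqref{C} is empty, and \eqref{A} and \eqref{B} are the equations of Corollary \ref{cor:global}. If $\lambda$ is regular, they read $2=c\,\varepsilon_\Delta(\alpha_i)\pr{\alpha_i}\lambda$.

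Otherwise, choose a component $J$ of $I_\lambda$, and let $m$ be the largest value of $\varepsilon_\Delta$. If $J$ is divisorial, then $c=h_J^\vee/\varepsilon_\Delta(\theta_J)$. If it is not, some $i\notin I_\lambda$ satisfies
\[
0<\varepsilon_\Delta(\alpha_i)\pr{\alpha_i}\lambda\le\varepsilon_\Delta(\alpha_i)\,|\pr{\alpha_i}{\theta_J^\vee}|\le m .
\]
In both cases the denominator of $c$ is at most $m$.\qed

\begin{example}
For $Sp_4$ and $\lambda=(1,1)$ we get $c=3/2$. For $G_2$ and the fundamental coweight dual to the short simple root we get $c=5/3$. So the indices $2$ and $3$ both occur for nonregular $\lambda$.
\end{example}

\subsection{Proof of Theorem \ref{thm:GL}}

Let $G=GL_r$, and let $\lambda,\mu$ be $\vec e,\ep$ arranged in decreasing order. Then $n_k=\sum_{j\le k}(\mu_j-\lambda_j)$, and the $k$th coordinate of $2\rho_\lambda$ is $\delta_i$ when $\lambda_k=f_i$. The divisorial components of $I_\lambda$ correspond to the divisorial $f_i$, and they have $h^\vee_J=s_i$.

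Cut $\{1,\dots,r\}$ into segments after each $k$ with $n_k=0$. The segments with more than one element correspond to the components of $I$. To a segment $B=\{p,\dots,q\}$ attach the \emph{window} $[\mu_q,\mu_p]$. It contains $\lambda_k$ for all $k\in B$, and $\lambda_k$ is an interior point if $p<q$. Windows of distinct segments meet at most in an endpoint.

We claim that $\cJ$ is the set of integers interior to a window. Write $x_+=\max(x,0)$. The jump in $h^0$ at $m$ is the sum over all segments $B$ of
\[
\sum_{k\in B}(\mu_k-m)_+-\sum_{k\in B}(\lambda_k-m)_+ .
\]
This term vanishes unless $\mu_q<m<\mu_p$. In that case, for a suitable $j$ with $p-1\le j\le q$,
\[
\sum_{k\in B}(\lambda_k-m)_+=\sum_{k=p}^j(\lambda_k-m)\le\sum_{k=p}^j(\mu_k-m)\le\sum_{k\in B}(\mu_k-m)_+ .
\]
The first inequality is strict if $p\le j<q$, and the second is strict otherwise. This proves the claim. With Lemma \ref{lem:order}(1), it shows that a divisorial $f_i$ lies in $\cJ$ exactly when the corresponding component lies in $\cD$.

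Equation \eqref{A} says that on the window of each segment $B$ there is an affine function $\phi_B$ with $\phi_B(\lambda_k)=(2\rho_\lambda)_k$ for $k\in B$, whose slope is $c_C$ if $B$ corresponds to $C$. Equation \eqref{B} is condition (3) of the theorem. For $k\in B$, the $k$th coordinate of $2\rho_\lambda+\sum c_C\iota_C(\mu-\lambda)$ is $\phi_B(\mu_k)$. So \eqref{C} says that the $\phi_B$ agree where windows meet. Finally, $\phi_B$ takes values in $\frac1N\Z$ at integers if and only if its slope lies in $\frac1N\Z$.

Thus a solution in $\frac1N\Z$ glues to a function $\phi$ as in the theorem, extended by zero outside the windows. Conversely, condition (2) makes any such $\phi$ affine on each window, and its slopes solve the system. Theorem \ref{thm:main} completes the proof.\qed

\subsection{Proof of Theorem \ref{thm:test} and Corollary \ref{cor:BN}}\label{sec:test}

Keep $G=GL_r$. For a sum $\xi$ of positive coroots, let $\lambda[\xi]$ be the smallest dominant cocharacter that is $\ge\lambda+\xi$. It exists because dominance means that the partial sums are concave, and a pointwise minimum of concave integer sequences is concave. Call $k$ a \emph{corner} if $g_k=\lambda_k-\lambda_{k+1}$ is positive. The \emph{test types} are the $\lambda[\xi]$ for the following $\xi$:
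\begin{enumerate}
\item[(a)] $\alpha_k^\vee$, for a corner $k$;
\item[(b)] $x\alpha_{k-1}^\vee+y\alpha_{k+1}^\vee$, for a corner $k$ and integers $x,y\ge0$ with $x+y=g_k$;
\item[(c)] the coefficientwise maximum of $\xi'\in\{\alpha_k^\vee,\ g_k\alpha_{k+1}^\vee\}$ and $\xi''\in\{\alpha_{k'}^\vee,\ g_{k'}\alpha_{k'-1}^\vee\}$, for consecutive corners $k<k'$.
\end{enumerate}
Expressions in which $\alpha_0^\vee$ or $\alpha_r^\vee$ has a nonzero coefficient are discarded. There are $\ell-1$ corners and $\sum g_k=f_\ell-f_1$, which gives the bound stated in the introduction.

Put $\sigma_k=\pr{2\rho_\lambda}{\alpha_k^\vee}$, and write $c(j)=c_C$ for $j\in C$. Omitting trivial equations and terms with $n_j=0$, the system of Theorem \ref{thm:main} is
\begin{align}
g_k\,c(k)&=\sigma_k&&\text{for corners } k\in I,\label{E1}\\
c_C&=h_J^\vee&&\text{for divisorial } J\subset C,\label{E2}\\
n_{k-1}c(k-1)+n_{k+1}c(k+1)&=\sigma_k&&\text{for corners } k\notin I\text{ with } n_{k-1}+n_{k+1}=g_k.\label{E3}
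\end{align}
Dominance of $\mu$ gives $n_{k-1}+n_{k+1}\le g_k$ for all $k\notin I$.

The locus where $\Sb_\lambda$ is not $N$-Gorenstein is closed. So to prove Theorem \ref{thm:test}, we may assume that the system is solvable in $\frac1N\Z$ at every test type $\le\mu$, and we must solve it at $\mu$. We will use that $\xi\le\mu-\lambda$ implies $\lambda+\xi\le\lambda[\xi]\le\mu$.

Fix a component $C$ of $I$. Say that a corner $k$ is \emph{attached} to $C$ if $k\in C$, or if $k\notin I$ and $n_j=g_k$ for a neighbor $j\in C$ of $k$. Put $\xi_k=\alpha_k^\vee$ in the first case and $\xi_k=g_k\alpha_j^\vee$ in the second. An attached corner contributes the equation $c_C=\sigma_k/g_k$. The corners attached to $C$ are consecutive. If there are none, then $C$ is a component of $I_\lambda$, and it is divisorial, since a neighboring corner with $g_k=1$ would be attached.

Let $k$ be attached to $C$. If $\xi_k\le\xi\le\mu-\lambda$, then in the system at $\lambda[\xi]$ the corner $k$ is attached to the component containing the support of $\xi_k$. By Lemma \ref{lem:order}(1), that component contains every component $J\subset C$ of $I_\lambda$ adjacent to $k$. Solvability at the test type $\lambda[\xi_k]$ therefore gives $\sigma_k/g_k\in\frac1N\Z$. It also gives $\sigma_k/g_k=h_J^\vee$ for each such $J$ that is divisorial.

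If $k<k'$ are consecutive corners attached to $C$, then $\max(\xi_k,\xi_{k'})$ is of the form (c). At that test type, the supports of $\xi_k$ and $\xi_{k'}$ lie in one component, again by Lemma \ref{lem:order}(1). So $\sigma_k/g_k=\sigma_{k'}/g_{k'}$. Define $c_C$ to be this common value, or $h_C^\vee$ if no corner is attached to $C$. These numbers lie in $\frac1N\Z$. They satisfy \eqref{E1}, \eqref{E2}, and the equations \eqref{E3} with only one term.

Consider an equation \eqref{E3} with $n_{k-1},n_{k+1}>0$. The same equation occurs at the test type $\mu'=\lambda[n_{k-1}\alpha_{k-1}^\vee+n_{k+1}\alpha_{k+1}^\vee]\le\mu$. Let $c'$ solve the system there. It suffices to show that $c'_{C'}=c_C$ whenever a component $C'$ for $\mu'$ lies in $C$. A corner attached to $C'$ is also attached to $C$, because $\mu'\le\mu$ and $n_j\le g_i$ for every neighbor $j$ of a node $i\notin I$. If $C'$ has such a corner, the two values therefore agree. If it has none, then $C'$ is divisorial, and both values are $h^\vee_{C'}$ by \eqref{E2}. This proves Theorem \ref{thm:test}.

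For Corollary \ref{cor:BN} we use the theorem of H.~Larson \cite{Larson}: for a general cover, the map $L\mapsto\pi_*L$ from $\Pic Y$ to the stack of vector bundles is smooth, and its image consists of the types $\ep$ with $u(\ep)\le g$. Since $u$ increases under specialization, the corollary follows from Theorem \ref{thm:test}.\qed

\begin{example}
Let $\vec e=(0,0,n,n)$ with $n\ge3$. The test types are $(-1,0,n,n+1)$ and $(-y,y,y,2n-y)$ for $0\le y\le n$. At each of them the system forces $2n=4$, so all of them fail. They are pairwise incomparable. Hence the non-Gorenstein locus has exactly $n+2$ irreducible components. In particular, the term $f_\ell-f_1$ in the number of test types cannot be avoided.
\end{example}

\begin{example}\label{ex:WY}
Let $\vec e=(0,0,0,2,2)$, so $u(\vec e)=6$. The test types are
\[
(-1,0,1,1,3),\quad(-1,0,0,2,3),\quad(0,0,0,0,4),\quad(-1,-1,2,2,2),
\]
with $u=9,11,12,12$. The first is a Gorenstein point. The other three fail, and their closures are the components of the non-Gorenstein locus.

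The first type is nevertheless a singular point, because the class $(\chi,b)=(0,(1,0))$ is not Cartier there by Theorem \ref{thm:Cartier}. The second type is a specialization of the first. So $\Sb_{(-1,0,0,2,3)}$ is a component of the non-Gorenstein locus that is not a component of the singular locus.

For a general cover $Y\to\bP^1$ of degree $5$ and genus $g\ge6$ in characteristic zero, $W^{\vec e}(Y)$ is Gorenstein if and only if $g\le10$. For $g=9,10$ it is singular and Gorenstein, although the stack $\Sb_{\vec e}$ is not $\Q$-Gorenstein.
\end{example}

\begin{thebibliography}{GKM98}

\bibitem[BH10]{BH} I.~Biswas and N.~Hoffmann, \emph{The line bundles on moduli stacks of principal bundles on a curve}, Doc. Math. \textbf{15} (2010), 35--72.

\bibitem[Dou26]{Dou} M.~Dou, \emph{The Woo--Yong conjecture}, arXiv:2611.09237.

\bibitem[Fal03]{Faltings} G.~Faltings, \emph{Algebraic loop groups and moduli spaces of bundles}, J. Eur. Math. Soc. \textbf{5} (2003), 41--68.

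\bibitem[GKM98]{GKM} M.~Goresky, R.~Kottwitz and R.~MacPherson, \emph{Equivariant cohomology, Koszul duality, and the localization theorem}, Invent. Math. \textbf{131} (1998), 25--83.

\bibitem[Got79]{Goto} S.~Goto, \emph{On the Gorensteinness of determinantal loci}, J. Math. Kyoto Univ. \textbf{19} (1979), 371--374.

\bibitem[KS09]{KS} M.~Kashiwara and M.~Shimozono, \emph{Equivariant $K$-theory of affine flag manifolds and affine Grothendieck polynomials}, Duke Math. J. \textbf{148} (2009), 501--538.

\bibitem[Kat17]{Kato} S.~Kato, \emph{Frobenius splitting of thick flag manifolds of Kac--Moody algebras}, arXiv:1707.03773.

\bibitem[Kem76]{Kempf} G.~Kempf, \emph{On the collapsing of homogeneous bundles}, Invent. Math. \textbf{37} (1976), 229--239.

\bibitem[Knu08]{Knutson} A.~Knutson, \emph{Schubert patches degenerate to subword complexes}, Transform. Groups \textbf{13} (2008), 715--726.

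\bibitem[Kum17]{Kumar} S.~Kumar, \emph{Positivity in $T$-equivariant $K$-theory of flag varieties associated to Kac--Moody groups}, with an appendix by M.~Kashiwara, J. Eur. Math. Soc. \textbf{19} (2017); arXiv:1209.6422.

\bibitem[Lar21]{Larson} H.~Larson, \emph{A refined Brill--Noether theory over Hurwitz spaces}, Invent. Math. \textbf{224} (2021), 767--790.

\bibitem[LLV20]{LLV} E.~Larson, H.~Larson and I.~Vogt, \emph{Global Brill--Noether theory over the Hurwitz space}, arXiv:2008.10765.

\bibitem[Lin25]{Lin} F.~Lin, \emph{When are splitting loci Gorenstein?}, arXiv:2510.26044.

\bibitem[Ram83]{Ram} A.~Ramanathan, \emph{Deformations of principal bundles on the projective line}, Invent. Math. \textbf{71} (1983), 165--191.

\bibitem[Ste98]{Stembridge} J.~Stembridge, \emph{The partial order of dominant weights}, Adv. Math. \textbf{136} (1998), 340--364.

\bibitem[WY06]{WY} A.~Woo and A.~Yong, \emph{When is a Schubert variety Gorenstein?}, Adv. Math. \textbf{207} (2006), 205--220.

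\end{thebibliography}

\end{document}
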